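\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}
\newcommand{\D}{\Delta}

\title{A new bound on the star chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph with maximum degree $\D$ has star chromatic number $O(\D^{3/2}\sqrt{\log\log\D/\log\D})$. Together with the lower bound of Fertin, Raspaud and Reed, this shows that the largest possible value is $\D^{3/2}(\log\D)^{-1/2+o(1)}$. The proof combines the seeds of [Fialho, de Lima and Procacci, 2019] with Johansson's coloring method.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite simple graph with vertex set $V$ and maximum degree at most $\D$. We write $[N]=\{1,\dots,N\}$, and logarithms are natural. A proper vertex coloring of $G$ is a {\it star coloring} if no path on four vertices is bichromatic. The least number of colors in a star coloring is the {\it star chromatic number} of $G$, and we denote by $\chi_s(\D)$ its maximum over all such $G$.

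The notion goes back to Gr\"unbaum \cite{G}. In 2004 Fertin, Raspaud and Reed \cite{FRR} proved, using random graphs and the Lov\'asz local lemma, that for some constant $c>0$
\begin{equation}\label{frr}
c\,\frac{\D^{3/2}}{\sqrt{\log\D}}\le\chi_s(\D)\le\lceil20\D^{3/2}\rceil .
\end{equation}
Ndreca, Procacci and Scoppola \cite{NPS} lowered the leading constant from $20$ to $4.34$ with an improved local lemma. Esperet and Parreau \cite{EP} then lowered it to $2\sqrt2$ by entropy compression. As far as we know, the literature leaves open which power of $\log\D$ is the right one.

Our starting point is the work of Fialho, de Lima and Procacci \cite{FLP} on acyclic edge colorings, which builds on \cite{EP,GKPT}. When a cycle is bichromatic, they keep one edge of each color, the {\it seed}, and recolor only the other edges, whose old colors are determined by the seed. We need this idea for more general configurations.

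A {\it pattern} $Q$ is a nonempty family of disjoint subsets of $V$ of size at least two, called {\it blocks}. It {\it occurs} in a partial coloring if every block is colored and monochromatic. A {\it seed} of $Q$ consists of one vertex from each block, and $t(Q)$ is the number of vertices of $Q$ outside a seed. A {\it constraint} $(\mathcal Q,n)$ requires that fewer than $n$ patterns of the list $\mathcal Q$ occur. It {\it involves} the vertices of these patterns.

\begin{lem}\label{seed}
Let $K\ge2$, and give the constraint $(\mathcal Q,n)$ the weight $n^{-1}\sum_{Q\in\mathcal Q}(2/K)^{t(Q)}$. Suppose that, for each vertex, the constraints involving it have total weight at most $1/2$. Then some coloring $V\to[K]$ satisfies all the constraints.
\end{lem}

Applied directly to bichromatic paths, Lemma \ref{seed} gives only $O(\D^{3/2})$ colors. In this note we apply it with fewer colors. Bichromatic paths then remain, but we can control how they meet. A second coloring destroys them, and we obtain (Theorem \ref{end})
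\[
\chi_s(\D)=O\Big(\D^{3/2}\sqrt{\frac{\log\log\D}{\log\D}}\Big).
\]
So the power of the logarithm in the lower bound (\ref{frr}) is the right one. We do not determine the exact order: a factor $\sqrt{\log\log\D}$ remains.

Coloring in two stages follows the work of Frieze and Mubayi \cite{FM} and Cooper and Mubayi \cite{CM} on sparse hypergraphs; see Chuet \cite{C} for a recent application to frugal colorings. Those theorems need small codegrees, which the hypergraph of bichromatic paths does not have. What replaces this hypothesis is Lemma \ref{k4}. It says that in every graph, after a few pairs of vertices are set aside, it is rare for four pairs to form paths with one another. This lets us adapt Johansson's method for $K_4$-free graphs \cite{J} (see \cite{BGG,MR}).

We use the local lemma in the following form \cite{MR}. Consider finitely many events determined by independent variables. If, for each event, the events sharing a variable with it have total probability at most $1/8$, then with positive probability none occurs.

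\section{Seeds and crossings}

We prove Lemma \ref{seed} by counting, in the manner of Rosenfeld \cite{R} and Wanless and Wood \cite{WW}, instead of by witness forests. Dividing by $n$ is as in the partial resampling of Harris and Srinivasan \cite{HS}.

\medskip
\begin{proof}
Let $c(S)$ be the number of colorings of $S\subseteq V$ that satisfy all constraints. We show by induction on $|S|$ that $c(S\cup\{v\})\ge(K/2)c(S)$ for $v\notin S$.

Consider the $Kc(S)$ extensions of these colorings to $v$. Given a pattern $Q$ inside $S\cup\{v\}$, choose a seed avoiding $v$, and let $X$ be the set of the other vertices of $Q$. An extension in which $Q$ occurs is determined by its values outside $X$. So there are at most $c(S\setminus X)$ such extensions if $v\in X$, and at most $Kc(S\setminus X)$ otherwise. By induction, both bounds are at most $Kc(S)(2/K)^{t(Q)}$.

An extension can only violate a constraint $(\mathcal Q,n)$ that involves $v$, and it then contains $n$ patterns of $\mathcal Q$. Hence at most $Kc(S)/2$ extensions are lost.
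\end{proof}

Let $\varepsilon>0$ be a sufficiently small absolute constant, and let $\D$ be sufficiently large in terms of $\varepsilon$. Set
\[
L=\lfloor\D^{1/100}\rfloor,\quad W=L^{\varepsilon},\quad \ell=\lceil\log^2L\rceil,\quad k=\lceil32\log L\rceil,\quad \gamma=4(1+\log 2k),
\]
\[
D=\Big\lfloor\frac{L^2\log W}{10^5\gamma}\Big\rfloor,\quad K=\Big\lceil\frac{8\D^{3/2}}{\sqrt D}\Big\rceil,\quad \zeta=\frac2K,\quad T=\D^{1/2}L^{1/4}.
\]
Then $L^2\le D\le L^2\log L$, $\ \D^3\zeta^2\le D/16$, and $\zeta\le\D^{-3/2}L\log L\le\D^{-1.48}$.

For a pair $p$ of distinct vertices, let $M(p)$ be their set of common neighbors. Call $p$ {\it special} if $|M(p)|>T$, or if its vertices are joined by more than $\D^{8/5}$ walks of length three. The first condition is borrowed from Alon, McDiarmid and Reed \cite{AMR}. Each vertex lies in at most $\D^2/T+\D^{7/5}\le2\D^{3/2}L^{-1/4}$ special pairs.

Two nonspecial pairs {\it cross} if they are $\{a,c\}$ and $\{b,d\}$ for some path $abcd$. Together they form a {\it crossing}. If $p$ and $f$ cross, then one vertex of $f$ lies in $M(p)$ and the other has a neighbor in $p$. Thus a pair lies in at most $2T\D$ crossings. A vertex lies in at most $2\D^3$ crossings.

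\begin{lem}\label{k4}
Each vertex $v$ lies in $O(\D^{5.81})$ families of four pairwise crossing pairs.
\end{lem}

\begin{proof}
Write the pairs as $p_0=\{v,u\}$ and $p_i=\{x_i,y_i\}$ with $x_i\in M(p_0)$, for $i\in[3]$.

Suppose that $y_j\in M(p_i)$ for some distinct $i,j\in[3]$. Choosing the crossing $\{p_0,p_i\}$, then $p_j$, then the last pair gives $O(\D^3\cdot T^2\cdot T\D)$ families. In every other family, $x_j\in M(p_i)$ for all distinct $i,j\in[3]$.

Call two vertices {\it similar} if they have at least $\D^{4/5}$ common neighbors. If $\{a,b\}$ is not special, then at most $\D^{4/5}$ neighbors of $a$ are similar to $b$. After renumbering, either $u$ is adjacent to $y_3$, or $v$ is adjacent to all of $y_1,y_2,y_3$. This leaves three cases.

\smallskip
a) $y_3$ is adjacent to $u$ and similar to $v$, or $y_3$ is similar to $y_1$. Recall that $y_3$ is adjacent to $x_1$. So once $p_0$ and $p_1$ are chosen, there are $O(\D^{4/5})$ choices for $y_3$. There are $O(\D^3\cdot T\D\cdot T)$ choices for $p_0,p_1,p_2,x_3$.

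\smallskip
b) $y_3$ is adjacent to $u$ and not similar to $v$. Choose in turn
\[
x_1\in N(v),\quad y_3\in N(x_1),\quad x_2\in N(v)\cap N(y_3),\quad y_1\in N(x_2),
\]
\[
y_2\in N(x_1),\quad x_3\in M(p_1),\quad u\in M(p_3).
\]

c) $y_1,y_2,y_3$ are adjacent to $v$, and $y_3$ is not similar to $y_1$. Choose in turn
\[
y_1,y_2,y_3\in N(v),\quad x_2\in N(y_1)\cap N(y_3),\quad x_1,x_3\in M(p_2),\quad u\in N(x_2).
\]
Each case gives $O(\D^{4+4/5}T^2)$ families.
\end{proof}

Given a proper coloring $V\to[K]$, we refer to its color classes simply as {\it classes}. A special pair inside a class is {\it forbidden}. A crossing is a {\it conflict} if each of its pairs lies inside a class. These two classes are necessarily different. If a crossing contains $v$, its pair containing $v$ is called {\it near} and the other pair {\it far}.

\begin{lem}\label{first}
There is a proper coloring $V\to[K]$ with the following properties.
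\begin{enumerate}
\item[\rm(S1)] Each vertex lies in at most $L^{0.9}$ forbidden pairs and at most $D$ conflicts.
\item[\rm(S2)] Two distinct conflicts with a common vertex do not use the same two classes.
\item[\rm(S3)] If $\{p_1,p_2'\}$, $\{p_2,p_3'\}$, $\{p_3,p_1'\}$ are conflicts and $p_i\cap p_i'\ne\emptyset$ for all $i$, then $p_i=p_i'$ for all $i$.
\item[\rm(S4)] No four pairs are pairwise in conflict.
\end{enumerate}
\end{lem}

\begin{proof}
We give constraints of total weight $o(1)$ at every vertex and apply Lemma \ref{seed}. We build patterns one crossing at a time. Each new vertex contributes a factor $\zeta$, except the first vertex of each block, which we place in the seed. Summing over the choices gives the following factors.
\begin{itemize}
\item A first crossing through a given vertex contributes at most $2\D^3\zeta^2\le D/8$.
\item A crossing with one pair meeting an old block, and the other forming a new block, contributes $O(\D^3\zeta^2+T\D\zeta)=O(D)$.
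\item A crossing that adds $i\in[3]$ new vertices, all to old blocks, contributes $O((\D\zeta)^i)=O(\D^{-0.48})$. Indeed, it is a path through one of boundedly many old vertices.
\end{itemize}

We first exclude single patterns, taking $n=1$. The edges at a vertex have weight at most $\D\zeta$. For (S2), exclude the patterns with blocks $p\cup p'$ and $f\cup f'$, where $\{p,f\}\ne\{p',f'\}$ are crossings and $p\cap p'\neq\emptyset$. Their weight at a vertex is $O(D\D^{-0.48})$.

For (S3), exclude the patterns with three blocks $p_i\cup p_i'$ that are not all of size two. At least two of the three crossings have a vertex lying in no other one. So we may start from any crossing and end with one that adds a new vertex. The weight at a vertex is $O(D^2\D^{-0.48})$. For (S4), the weight is $O(\D^{5.81}\zeta^4)=o(1)$ by Lemma \ref{k4}.

For (S1) we introduce two constraints for each vertex $v$. The first lists the blocks formed by $v$ and $\ell$ of its special partners, with $n=\binom{\lfloor L^{0.9}\rfloor}{\ell}$. Its weight is at most $(4\D^{3/2}L^{-1.15}\zeta)^\ell\le2^{-\ell}$.

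The second has $n=\binom D\ell$. It lists a pattern for each set of $\ell$ crossings at $v$ whose far pairs are disjoint from one another and from all the near pairs. The blocks are the far pairs and the union of the near pairs. Each successive near pair is either new or one of at most $\ell$ old ones, so the weight is at most
\[
\Big(\frac{2\D^3\zeta^2+2\ell T\D\zeta}{D-\ell}\Big)^\ell\le2^{-\ell}.
\]
By (S2), any $\ell$ conflicts at $v$ give such a pattern, so this constraint allows fewer than $D$ conflicts at $v$. A vertex is involved in $O(\D^3)$ of the constraints for (S1), and $\D^32^{-\ell}=o(1)$.
\end{proof}

\section{\textsc{Refine-Algorithm}}

Fix the coloring of Lemma \ref{first}. We now look for $\varphi:V\to[L]$ under which no forbidden pair is monochromatic and no conflict has two monochromatic pairs. From now on, colors refer to $\varphi$.

If a pair lies in more than $LW^{10}$ conflicts, we declare it forbidden and delete these conflicts. Each vertex then lies in at most $LW^{-9}$ forbidden pairs. A {\it link} is a pair that is forbidden or belongs to a conflict. We put $\eta=L^{-1/4}$. We write $X\lesssim Y$ if $|X|\le W^CY$ for an absolute constant $C$ independent of $\varepsilon$. Powers of $\log L$ are thus $\lesssim1$.

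A {\it state} consists of:
\begin{itemize}
\item a partial coloring $\varphi$;
\item an integer $x(v,a)\in[0,W]$ for each uncolored $v$ and each $a\in[L]$;
\item an integer $w(p)\in[0,W^2]$ and a number $\sigma(p)\ge0$ for each link $p$;
\item a set of {\it blocked} links.
\end{itemize}
Initially nothing is colored, $x\equiv w\equiv1$, $\sigma\equiv0$, and the blocked links are the forbidden pairs. We set $w(u,v)=1$ if $\{u,v\}$ is not a link, and $B=w-1$.

A link $p=\{u,v\}$ is {\it open} in two cases. In each it has a {\it carrier} and a {\it mass} $\mu(p)$.
\begin{itemize}
\item Type 1: $u,v$ are uncolored, $p$ is not blocked, and $1\le w(p)\le W$. The carrier is $w(p)$, and $\mu(p)=8w(p)/L$.
\item Type 2: $\varphi(u)=a$, $v$ is uncolored, and $x(v,a)>0$. The carrier is $x(v,a)$, and $\mu(p)=x(v,a)/L$.
\end{itemize}
A link that is neither open nor monochromatic is {\it closed}. The {\it variables} are the positive entries $x(v,a)$ and the carriers of type 1. Each variable belongs to the class of its vertices.

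Let $h(m)=m\log m-m+1\ge0$, with $0\log0=0$. For uncolored $v,v'$ define
\begin{align*}
A(v)&=\frac1L\sum_a x(v,a)\log\frac W{x(v,a)},&
J(v,v')&=\frac1L\sum_a x(v,a)x(v',a),\\
H(v)&=\frac1L\sum_{u\text{ uncolored}}h(w(u,v)),&
Y(v,v')&=\frac1L\sum_{u\in V}B(u,v)B(u,v'),\\
E(v)&=\sum_{\{p,f\}}\mu(p)\mu(f).
\end{align*}
The last sum runs over the conflicts at $v$ with both links open. We use $J$ only on links. Put
\[
b_i=64DL^{-2}(1-\eta/5)^i+5L^{-1/5}\le\log L .
\]

\begin{defi}
A state is $i$-regular if the following hold.
\begin{enumerate}
\item[\rm(R1)] Blocked links are closed, and so are links in conflict with a monochromatic link.
\item[\rm(R2)] If $x(v,a)>0$, then at most $LW^{10}$ conflicts at $v$ have a vertex of color $a$ in their near link.
\item[\rm(R3)] Each uncolored $v$ lies in at most $2LW^{-9}$ blocked links and satisfies $E(v)\le b_i$, $H(v)\le4\gamma b_i$ and $A(v)\ge\frac34\log W$.
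\item[\rm(R4)] $J\le2$ on every unblocked link with two uncolored ends.
\end{enumerate}
\end{defi}

The initial state is $0$-regular. Until Section 6 we fix an $i$-regular state. Since $x$ is an integer, the bound on $A$ gives
\begin{equation}\label{total}
\frac1L\sum_a x(v,a)\ge\frac34 .
\end{equation}

A {\it trial} at $y$ is a couple $t=(y,b)$ with $x(y,b)>0$. It {\it completes} the links $\{y,z\}$ with $\varphi(z)=b$. Let $F(t)$ be the set of open links in conflict with a link that $t$ completes. By (R2), $|F(t)|\le LW^{10}$. By (S2), the links of $F(t)$ lie in distinct classes, none of which contains $y$.

\begin{lem}\label{parts}
If $\mu(F(t))\le4\log L$, then $F(t)$ can be partitioned into possibly empty sets $F_0(t),\dots,F_k(t)$ as follows. There is no conflict inside $F_j(t)$ for $j\ge1$, and each link of $F_0(t)$ is in conflict with links of total mass at most $1/8$ in $F_0(t)$.
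\end{lem}

\begin{proof}
By (S3), two conflicting links of $F(t)$ are in conflict with the same completed link. By (S4), therefore, no three links of $F(t)$ are pairwise in conflict. Start with $F_0=F(t)$. While some link of $F_0$ is in conflict with mass more than $1/8$ in $F_0$, move the links in conflict with it to a new part. This creates at most $k$ parts, none containing a conflict.
\end{proof}

\textsc{Refine-Algorithm} repeats the following procedure $r=\lceil\eta^{-1}\log L\rceil$ times. All probabilities and multipliers refer to the state at the start of the round.

\medskip\noindent\textsc{Round}
\begin{enumerate}
\item Perform each of the following {\it moves} $e$ independently, with probability $q_e$. A move assigns a multiplier $m_e$ to each variable, equal to $1$ unless stated otherwise. It {\it acts on} the variables with $m_e\ne1$.
\begin{enumerate}
\item The trial $t=(y,b)$ has $q_t=\eta x(y,b)/L$ if $\mu(F(t))\le4\log L$, and $q_t=0$ otherwise. Its multiplier is $0$ on the carriers of $F(t)$, and $w(y,z)$ on each variable $x(z,b)$.
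\item If $q_t>0$ and $0\le j\le k$, the {\it split} $(t,j)$ has probability $q_t/k_j$, where $k_0=2$ and $k_j=2k$ for $j\ge1$. Its multiplier is $k_j$ on the carriers of $F_j(t)$, and $0$ on the other carriers of $F(t)$.
\item For each variable, let $d=\sum q_e(m_e-1)$, summed over trials and splits. Its {\it correction} has probability $|d|$ and acts on this variable only. The multiplier is $0$ if $d>0$, and $2$ otherwise.
\end{enumerate}
\item If exactly one performed move acts on a variable, apply its multiplier. If several do, set the variable to $0$.
\item Call a link {\it threatened} if, for some $a$, each of its ends either has color $a$ or has a performed trial with color $a$. A vertex $y$ with a performed trial $(y,b)$ is {\it rejected} if it has a second performed trial, or lies in a threatened link that was closed, or lies in a conflict with two threatened links. Otherwise $y$ receives color $b$.
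\item Clean up, in the following order.
\begin{enumerate}
\item Set $x(v,a)=0$ if it exceeds $W$ or violates (R2).
\item Block every open link in conflict with a monochromatic link.
\item For every link $\{u,v\}$ with uncolored ends, add $|\kappa(u,v)|$ to $\sigma(u,v)$, and block the link if $\sigma(u,v)>1/2$. Here, in terms of the old state,
\[
\kappa(u,v)=\frac1L\sum_a x(u,a)x(v,a)\sum_y q_{(y,a)}B(y,u)B(y,v).
\]
\item Set $x(v,a)=0$ whenever $\{u,v\}$ is blocked and $\varphi(u)=a$.
\end{enumerate}
\end{enumerate}

\begin{rema}
The weights $x$, their entropy and the splits are adapted from \cite{J}. The additional weights $w$ are needed because a link may be closed long before either of its ends is colored.
\end{rema}

The moves acting on a given variable have total probability $\lesssim\eta$; in particular $|d|\le1$. Indeed, the variable carries a link of $F(t)$ for at most $LW^{10}$ trials $t$, and each $q_t\le\eta W/L$. Moreover, the bound on $H(v)$ shows that $w(u,v)\ne1$ for $\lesssim L$ uncolored vertices $u$.

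We shall use the following two inequalities:
\begin{equation}\label{rates}
\sum_b q_{(y,b)}\ge\frac\eta2,\qquad\qquad
\sum_{p\ni v\text{ open}}\mu(p)\sum_{t:\,p\in F(t)}q_t\le\eta E(v).
\end{equation}
The first follows from (\ref{total}), because $L^{-1}\sum_bx(y,b)\mu(F(y,b))\le E(y)\le\log L$. For the second, a trial with $p\in F(t)$ completes an open link $g$ in conflict with $p$. This link determines $t$, and $q_t\le\eta\mu(g)$.

An {\it accident at $v$} is a conflict at $v$ whose far link is threatened but was not monochromatic, and in which trials are performed at two vertices other than $v$.

\begin{lem}\label{safe}
After a round, closed links are still closed, and {\rm(R1)} and {\rm(R2)} hold. If $v$ is still uncolored, every link at $v$ newly blocked in Line 4(b) is the near link of an accident at $v$.
\end{lem}

\begin{proof}
By Line 3, no closed link becomes monochromatic, and no conflict gets two monochromatic links. Entries equal to $0$ never change, and neither do entries $w(p)>W$. If $w(u,v)=0$ or $w(u,v)>W$, and $u$ receives color $a$, then $x(v,a)=0$ after Line 4(a). So unblocked closed links are closed after Line 4(a), and blocked links are closed after Line 4(d). The first assertion follows.

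Now let $p\ni v$ be newly blocked in Line 4(b) because of the monochromatic link $f$. By the above, $p$ was open at the start, so $f$ was not monochromatic. Suppose that trials were performed at only one vertex of the conflict other than $v$. Then a trial $t$ completed $f$, and $p\in F(t)$. The carrier of $p$ became $0$ and no end of $p$ was newly colored. Thus $p$ was already closed, a contradiction.
\end{proof}

\begin{lem}\label{both}
Let $\{p,f\}$ be a conflict with both links open.
\begin{enumerate}
\item[\rm a)] A move acting on both carriers is a trial $t$ with $p,f\in F(t)$, or a split of such a trial.
\item[\rm b)] A trial at a vertex of $p\cup f$ acts on one of the carriers only if it completes $p$ or $f$.
\end{enumerate}
\end{lem}

\begin{proof}
a) The move is a trial $t=(y,b)$ or one of its splits. Suppose first that $y$ lies in neither class of the conflict. Then the two variables carry links $p',f'\in F(t)$ that meet $p$ and $f$ respectively. By (S3), $p'=p$ and $f'=f$.

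Suppose instead that $y$ lies in the class of $p$, say. Then the carrier of $p$ is $x(z,b)$ for some $z\ne y$. Also, some $f'$ meeting $f$ is in conflict with a link containing $y$. By (S2) this conflict is $\{p,f\}$. So $p=\{y,z\}$ has two uncolored ends, which contradicts the form of its carrier.

b) Let the trial be $t=(y,b)$, with $y\in f$ say. In its own class it acts only on variables $x(z,b)$ with $z\ne y$, and none of these carries $f$. If it acts on the carrier of $p$, then it completes a link in conflict with a link in the class of $p$. By (S2), the completed link is $f$.
\end{proof}

\section{Drifts}

Let $S$ be one of the sums $A,J,H,Y,E$, and let $\tau$ be one of its terms, including the factor $1/L$ where present. The {\it free vertices} of a term of $E(v)$, or of a nonzero term of $H(v)$, are its uncolored vertices other than $v$. Other terms have none. A move is {\it relevant} to $\tau$ if it acts on a variable in $\tau$ or is a trial at a free vertex.

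Let $\delta_e\tau$ be the change of $\tau$ when we apply the multipliers of $e$ alone and, if $e$ is a trial at a free vertex, color that vertex. There is no clean-up here, and masses are given by their formulas even if a carrier exceeds $W$. Put $\delta_eS=\sum_\tau\delta_e\tau$. The {\it drift} of $S$ is $\partial S=\sum_eq_e\delta_eS$.

\begin{lem}\label{drift}
We have $\partial J(u,v)=\kappa(u,v)$, and $\partial Y(v,v')=0$ for $v\ne v'$. Moreover, at every uncolored vertex,
\[
\partial A\ge-\eta(\gamma E+8H+W^{-4}),\qquad
\partial H\le\eta(\gamma E-H/2),\qquad
\partial E\le-\eta E/5 .
\]
\end{lem}

\begin{proof}
Thanks to the corrections, $\sum_eq_e(m_e-1)=0$ for every variable. So a product of two distinct variables, with multipliers $m_e$ and $m_e'$, has drift equal to its value times
\begin{equation}\label{cov}
\sum_eq_e(m_e-1)(m_e'-1).
\end{equation}
A move acts on at most one variable in each class, with one exception: a trial $(y,b)$ may act on several variables $x(\cdot,b)$ in the class of $y$. This gives the claims for $J$ and $Y$.

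\smallskip
{\it The sums $A$ and $H$.} For a variable of value $s$, the functions $h(s)$ and $-s\log(W/s)$ both have drift $s\sum_eq_eh(m_e)$. Since $|m-1|\le3h(m)$ for integers $m\ge0$, including the correction multiplies this sum by at most $4$. On a carrier of $F(t)$, the trial $t$ and its splits contribute at most $q_t(1+\log2k)$ to $\sum_eq_eh(m_e)$. By (\ref{rates}), these contributions, with their share of the corrections, add at most $\eta\gamma E(v)$ to each of $\partial H(v)$ and $-\partial A(v)$.

Trials at free vertices add at most $-\eta H(v)/2$ to $\partial H(v)$, again by (\ref{rates}). The remaining contribution to $-\partial A(v)$ comes from trials in the class of $v$. It is at most
\[
\frac{4\eta}L\sum_{u\text{ uncolored}}h(w(u,v))J(u,v).
\]
Unblocked links give at most $8\eta H(v)$, by (R4). Blocked links give at most $8\eta W^{-9}h(W^2)W^2\le\eta W^{-4}$.

\smallskip
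{\it The sum $E$.} Let $g=\{y,z\}$ have type 1. The trial $(y,b)$ changes its mass to $x(z,b)w(g)/L$. By (R4) and (\ref{rates}), the trials at $y$ contribute at most
\[
\eta w(g)J(y,z)/L-\eta\mu(g)/2\le-\eta\mu(g)/4
\]
to the drift of $\mu(g)$. If $g$ has type 2, every trial at its uncolored end removes the term.

Now take a term $\mu(p)\mu(f)$ with $v\in p$. By Lemma \ref{both}b, the only trial at a free vertex that can act on a carrier is the one completing $f$. It makes the term $0$, as its multiplier does, so we count it with the multipliers. The other trials at free vertices contribute at most $(-\eta/2+\eta W/L)\mu(p)\mu(f)$.

It remains to bound (\ref{cov}) for the two carriers. By Lemma \ref{both}a, only trials $t$ with $p,f\in F(t)$ and their splits matter. The trial contributes $q_t$. Its splits contribute $-q_t$ if $p$ and $f$ lie in different parts. Otherwise $p,f\in F_0(t)$, and the splits contribute $q_t$. By Lemma \ref{parts} and (\ref{rates}), the total over all terms is at most
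\[
\sum_{p\ni v\text{ open}}\mu(p)\sum_{t:\,p\in F_0(t)}2q_t\cdot\frac18\le\frac{\eta E(v)}4 .
\]
Hence $\partial E\le(-1/4+W/L)\eta E\le-\eta E/5$.
\end{proof}

\section{Validation of a round}

We now show that some outcome of a round follows the drifts everywhere. Consider finitely many {\it mishaps} $j$, each with a family of {\it certificates}, which are sets of at most four moves. A mishap can occur only if all the moves in one of its certificates are performed. For a set $R$ of moves put
\[
\rho_j(R)=\min\Big\{1,\ \sum_{C\text{ certificate of }j}\ \prod_{e\in C\setminus R}q_e\Big\}.
\]

\begin{lem}\label{moment}
If $\sum_j\rho_j(R)\le m$ whenever $|R|\le4\ell$, then more than $2m$ mishaps occur with probability at most $2^{-\ell}$.
\end{lem}

\begin{proof}
Let $X$ count the mishaps that occur, and let $I_R$ indicate that all moves of $R$ are performed. We claim that $\mathbb E[I_RX^s]\le m^s\,\mathbb E I_R$ for $|R|\le4(\ell-s)$. To see this, expand one factor $X$. Bound the indicator of $j$ by $1$ or by $\sum_CI_C$, according to which term gives the minimum in $\rho_j(R)$, and use induction on $s$. Thus $\mathbb EX^\ell\le m^\ell$, and Markov's inequality applies.
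\end{proof}

Call the outcome of a round {\it valid} if the following hold at all vertices that remain uncolored.
\begin{enumerate}
\item Each of the sums $J,H,E$ increases by at most its drift plus $L^{-0.45}$.
\item Before Line 4, the changes of $A$ and $Y$ are within $L^{-0.45}$ of their drifts.
\item There are at most $L^{0.55}$ accidents at each vertex.
\end{enumerate}

\begin{lem}\label{valid}
From a regular state, some outcome of \textsc{Round} is valid.
\end{lem}

\begin{proof}
Fix one of the sums $S$. Let $n=L^2$ if $S=E(v)$, and $n=L$ otherwise. Let $s_\tau$ be the total probability of the moves relevant to $\tau$. Every term is $\lesssim1/n$ throughout the round, and so is every $\delta_e\tau$. Moreover,
\begin{equation}\label{small}
s_\tau\lesssim\eta,\qquad\sum_\tau s_\tau\lesssim\eta n,\qquad\text{each move is relevant to $\lesssim n/L$ terms.}
\end{equation}
The second bound needs comment only for $H$ and $Y$. If $p$ lies in $j$ conflicts, the moves acting on $w(p)$ have total probability $\lesssim\eta j/L$. Also, $H$ has $\lesssim L$ nonzero terms.

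The third bound needs comment only for $E(v)$. A move acts on at most one near carrier, which appears in at most $LW^{10}$ terms. It acts in at most $1+LW^{10}$ classes, each containing the far link of at most one term. Finally, a free vertex lies in at most $LW^{10}$ terms.

Let $\xi_e$ indicate that $e$ is performed. By (\ref{small}), $\delta_eS\lesssim1/L$ and $\sum_eq_e|\delta_eS|\lesssim\eta$. So $\sum_e\xi_e\delta_eS$ has mean $\partial S$ and variance $\lesssim\eta/L$. By Bernstein's inequality, it is within $\eta^2$ of its mean, except with probability at most $2^{-\ell}$.

To compare this linear sum with the true change, consider three kinds of mishap for a term $\tau$.
\begin{enumerate}
\item[(i)] Two given moves relevant to $\tau$ are both performed.
\item[(ii)] A given free vertex $y$ is rejected.
\item[(iii)] $S=E(v)$, a given free vertex $y$ lies in a link $\{y,z\}$ of $\tau$ of type 1, and for some $b$ both $(y,b)$ and another move acting on $x(z,b)$ are performed.
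\end{enumerate}
A term with no mishap changes by at most $\sum_e\xi_e\delta_e\tau$, with equality for $A$ and $Y$ before Line 4. Here we use that Line 4 cannot increase $J$, $H$ or $E$, and that closed links stay closed. For a term with $j$ mishaps, the error is $\lesssim j/n$.

Fix $R$ with $|R|\le4\ell$. We show that $\sum_j\rho_j(R)\lesssim\eta^2n$. If $r_\tau$ moves of $R$ are relevant to $\tau$, then kind (i) contributes at most
\[
\sum_\tau(s_\tau+r_\tau)^2\lesssim\eta^2n+n/L\lesssim\eta^2n .
\]
There are $\lesssim n$ mishaps of the other two kinds. For $\lesssim n/L$ of them, $R$ contains a trial at $y$. It suffices to show that each remaining one has $\rho_j(R)\lesssim\eta^2$. For kind (iii) we have $\rho_j(R)\lesssim\eta^2+\eta/L$, since a move of $R$ acts on $x(z,b)$ for at most one $b$.

For kind (ii), a second trial at $y$ contributes $\lesssim\eta^2$. The certificates for a given link at $y$ to be threatened contribute $\lesssim\eta/L$. Only $\lesssim L$ closed links at $y$ can be threatened, because such a link has two uncolored ends and is blocked or has $w\ne1$. Each contributes $\lesssim\eta^2/L$, apart from at most $|R|$ whose other end has a trial in $R$.

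The last cause of rejection is a conflict at $y$ with two threatened links. If its far link was monochromatic, its near link was closed, and this case has been counted. By (S2), at most $|R|$ far links contain a vertex with a trial in $R$. Each of these conflicts contributes $\lesssim\eta/L$, and every other one contributes $\lesssim(\eta/L)^2$. The total is $\lesssim\eta^2$, as required.

By Lemma \ref{moment}, the error caused by mishaps is $\lesssim\eta^2=L^{-1/2}$, except with probability $2^{-\ell}$.

We apply the same lemma to accidents at $v$. At most $|R|$ conflicts have a trial of $R$ in their far link, and each contributes at most $1$. Among the others, $\lesssim L$ have a trial of $R$ at the near vertex other than $v$, and each contributes $\lesssim\eta/L$. Each remaining conflict contributes $\lesssim\eta^2/L$. So there are $\lesssim\eta^2L=L^{1/2}$ accidents, except with probability $2^{-\ell}$.

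For small $\varepsilon$, each requirement of validity therefore fails with probability $O(2^{-\ell})$. Join two vertices if they share a link or a conflict. This graph has maximum degree at most $L^3$. Each requirement depends only on moves at bounded distance in it, and $Y(v,v')$ is identically zero unless $v,v'$ are at distance at most two. So each requirement shares moves with $L^{O(1)}$ others, and the local lemma applies.
\end{proof}

\section{A new bound for star coloring}

We can now prove our result.

\begin{theo}\label{end}
There is a constant $C$ such that every graph with maximum degree at most $\D$, where $\D\ge3$, has a star coloring with at most
\[
C\,\D^{3/2}\sqrt{\frac{\log\log\D}{\log\D}}
\]
colors. Consequently $\chi_s(\D)=\D^{3/2}(\log\D)^{-1/2+o(1)}$.
\end{theo}

We run \textsc{Refine-Algorithm}, choosing a valid outcome in each round, and then color the remaining vertices all at once. We first check that the algorithm can continue.

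\begin{lem}\label{reg}
After $i\le r$ valid rounds, the state is $i$-regular.
\end{lem}

\begin{proof}
We use induction on $i$. Lemma \ref{safe} gives (R1) and (R2). Note that $rL^{-0.45}\lesssim L^{-0.2}$. An unblocked link with uncolored ends has $J\le1+\sigma+rL^{-0.45}\le2$, which is (R4).

Since $b_i=(1-\eta/5)b_{i-1}+L^{-0.45}$, Lemma \ref{drift} gives $E\le b_i$ and
\[
H\le(1-\eta/2)4\gamma b_{i-1}+\eta\gamma b_{i-1}+L^{-0.45}\le4\gamma b_i .
\]

Next we count the blocked links at an uncolored vertex $v$. At most $rL^{0.55}\lesssim L^{0.8}$ come from Line 4(b). To handle Line 4(c), observe that in all rounds so far, for uncolored $y\neq y'$,
\[
Y(y,y')\lesssim L^{-0.2}\qquad\text{and}\qquad Y(y,y)\lesssim1 .
\]
Indeed, the first sum has drift $0$, and the second has drift $\lesssim\eta$ by (\ref{small}).

Fix a round and a color $a$, and put $c_y=q_{(y,a)}B(y,v)$ for uncolored $y$. Then $c_y\lesssim\eta/L$ and $\sum_y|c_y|\lesssim\eta$. Therefore
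\[
\sum_u\Big(\sum_yc_yB(y,u)\Big)^2=L\sum_{y,y'}c_yc_{y'}Y(y,y')\lesssim\eta^2L^{0.8}.
\]
By the triangle inequality over $a$, the vector $\kappa(\cdot,v)$ has Euclidean norm $\lesssim\eta L^{0.4}$. Summing over the rounds, $\sigma(\cdot,v)$ has norm $\lesssim L^{0.4}$. So $\lesssim L^{0.8}$ links at $v$ have $\sigma>1/2$. Together with the forbidden pairs, at most $2LW^{-9}$ links at $v$ are blocked, provided $\varepsilon$ is small.

It remains to bound $A(v)$, which starts at $\log W$. Removing an entry larger than $W$ increases it. Over all rounds, (R2) removes at most $D/(LW^{10})$ entries at $v$, and Line 4(d) removes at most $2LW^{-9}$. Each removal costs at most $W/L$, so together they cost $o(1)$. By Lemma \ref{drift}, the total loss is at most
\[
33\gamma\eta\sum_{j<r}b_j+o(1)\le10560\,\gamma DL^{-2}+o(1)\le\tfrac14\log W .
\]
This proves (R3).
\end{proof}

\noindent{\it Proof of Theorem \ref{end}.}
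We may assume that $\D$ is large. By Lemmas \ref{valid} and \ref{reg} we reach an $r$-regular state, and $\gamma b_r=o(1)$.

Give each uncolored vertex $v$, independently, the color $a$ with probability proportional to $x(v,a)$. By (\ref{total}), this probability is at most $2x(v,a)/L$. A link with two uncolored ends thus becomes monochromatic with probability at most $4J/L$. There are two kinds of bad event.

The first is that a closed link becomes monochromatic. This requires two uncolored ends. If the link is not blocked, then $h(w)\ge1$ and $J\le2$. So these events have total probability at most $8H(v)+8W^{-7}=o(1)$ at each uncolored $v$.

The second is that both links of a conflict are open and become monochromatic. An open link $p$ becomes monochromatic with probability at most $2\mu(p)$. So these events have total probability at most $4E(v)=o(1)$ at each uncolored $v$.

Each event depends on at most four vertices, so by the local lemma we can avoid them all. By (R1), the resulting coloring $\varphi$ has no monochromatic forbidden pair and no conflict with two monochromatic links.

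Now color each vertex with the couple formed by its class and its value under $\varphi$. This coloring is proper. If a path $abcd$ were bichromatic, then $\{a,c\}$ and $\{b,d\}$ would each lie in a class and be monochromatic under $\varphi$. Either one of them would be forbidden, or they would form a conflict, and both are impossible. So we have a star coloring with
\[
KL=O\Big(\D^{3/2}\sqrt{\frac{\gamma}{\log W}}\Big)=O\Big(\D^{3/2}\sqrt{\frac{\log\log\D}{\log\D}}\Big)
\]
colors. The last assertion follows from (\ref{frr}). \hfill$\Box$

\begin{rema}
The factor $\log\log\D$ comes only from the cost $\log2k$ of the splits, as in Johansson's bound for $K_4$-free graphs. A recent preprint \cite{O} removes that factor for correspondence colorings of such graphs. We do not use this result, and we do not know how to remove the factor from Theorem \ref{end}.
\end{rema}

\end{document}
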